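\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
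\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\title[An exact formula for Vafa--Witten invariants]{An exact formula for the Vafa--Witten invariants of the projective plane in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the Vafa--Witten invariants of $\PP^2$, for every rank and every first Chern class, as absolutely convergent series of Kloosterman sums and integrals of Bessel functions. This extends formulas of Rademacher--Zuckerman, Bringmann--Manschot and Bringmann--Nazaroglu for the ranks $1$, $2$ and $3$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Few results of analytic number theory are as striking as the convergent series for the partition function, which Rademacher \cite{Rad37} obtained by refining the circle method of Hardy and Ramanujan \cite{HR}. Together with Zuckerman \cite{RZ}, he showed that a weakly holomorphic modular form of negative weight can be recovered in the same way from its finitely many polar terms. One such form counts sheaves on the projective plane. By Ellingsrud and Str{\o}mme \cite{ES}, the Euler numbers of the Hilbert schemes of points on $\PP^2$ are the coefficients of
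\[h_{1,0}(\tau)=\eta(\tau)^{-3}=q^{-\frac18}\left(1+3q+9q^2+22q^3+O(q^4)\right).\]
In what follows, $\tau$ belongs to the upper half-plane $\HH$, $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, and $\eta$ is Dedekind's function.

More generally, one attaches to sheaves of rank $r$ and degree $k$ on $\PP^2$ a series
\[h_{r,k}(\tau)=\sum_N\Omega_{r,k}(N)q^N,\qquad N=c_2-\frac{(r-1)k^2}{2r}-\frac r8,\quad c_2\in\Z,\]
whose coefficients are the \emph{Vafa--Witten invariants} (see Definition \ref{def:VW}). If $\gcd(r,k)=1$, then $\Omega_{r,k}(N)$ is the Euler number of the smooth projective moduli space of stable sheaves with second Chern class $c_2$. Vafa and Witten \cite{VW} deduced from the $S$-duality of gauge theory that these series should have modular properties, but they also found that modularity fails already in rank $2$. Indeed, Klyachko \cite{Kly} and Yoshioka \cite{Yos94} had shown that
\[h_{2,1}(\tau)=\frac{3}{\eta(\tau)^6}\sum_{n\geq1}H(4n-1)q^{n-\frac14}=q^{\frac12}\left(1+9q+48q^2+203q^3+O(q^4)\right),\]
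where $H(n)$ is the Hurwitz class number, and this is a mixed mock modular form. Bringmann and Manschot \cite{BM} nevertheless proved an exact formula in rank $2$, in which integrals of Bessel functions appear next to the classical terms. Bringmann and Nazaroglu \cite{BN} treated rank $3$, where one meets a mock modular form of depth two and double integrals.

For arbitrary rank, Manschot \cite{Man} computed the generating functions in terms of generalized Appell sums. Modular completions, expected to be of depth $r-1$, have been proposed and studied in \cite{AMP,Ale,CM}. To our knowledge, however, the following problem has not been solved for any $r\geq4$.

\begin{problem}\label{prob}
Find an exact formula of Rademacher type for the Vafa--Witten invariants of $\PP^2$ in rank $r$.
\end{problem}

We solve it for all $r$. The Kloosterman sums $K_c$, the Bessel functions $\calI_c$, the integrals $\calD_{c,\br,\bk}$, and the forms $Q$ and $\Lambda$ in the next statement are written out in Section \ref{secKloost}. The rational functions $P_{r,k}(N;z)$ of $e(z/2)$ count semistable sheaves (see Section \ref{secSheaves}).

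\begin{theorem}\label{thm:main}
For all $r\geq1$, $k\in\Z$ and $N$ as above, we have
\begin{multline}\label{eq:main}
\Omega_{r,k}(N)=-\sum_{c=1}^\infty\frac{2\pi i}{\sqrt{rc}}\sum_{\br,\bk}\ \sum_{N'=N_1+\dots+N_\ell<0}K_c(k,N;\br,\bk,N')\\
\times\Res_{z=0}\Bigg(\prod_{j=1}^\ell P_{r_j,k_j}(N_j;z)\cdot\calD_{c,\br,\bk}\Big[e^{z\Lambda(x)}\,\calI_c\big(|N'|-Q(x),N\big)\Big]\Bigg).
\end{multline}
Here $\br=(r_1,\dots,r_\ell)$ runs over the compositions of $r$, $\bk=(k_1,\dots,k_\ell)$ over the integer vectors with $0\leq k_j<cr_j$, and $N_j\geq-r_j/8$ over the exponents belonging to rank $r_j$ and degree $k_j$. Furthermore, the following hold.
\begin{itemize}
\item The inner sums are finite, and the series over $c$ converges absolutely.
\item Each $\calD_{c,\br,\bk}$ in \eqref{eq:main} is an integral of an elementary function times $I_{5/2}$ over an ellipsoid of dimension $\ell-1\leq r-1$.
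\end{itemize}
\end{theorem}

For fixed $r$, only finitely many functions $P_{r_j,k_j}(N_j;z)$ enter, and they play the role of the polar coefficients in the theorem of Rademacher and Zuckerman. For $r\leq6$ they all come from trivial bundles and are given by \eqref{eq:gn}. The term $c=1$ yields the growth of the invariants, which for $r=2,3$ was found in \cite{BM,BN}.

\begin{corollary}\label{cor}
For fixed $r$ and $k$, we have as $N\to\infty$ that
\[\Omega_{r,k}(N)\sim\frac{e^{\pi\sqrt{2rN}}}{4(2rN)^{3/2}}.\]
\end{corollary}

The proof of Theorem \ref{thm:main} is based on the following observation. We embed the generating function in a piecewise Gaussian function $\psi$ of $r-1$ real variables, whose jumps are products of the corresponding functions in lower rank. By Manschot's formula, the values of $\psi$ are the Fourier coefficients of a sum of quotients of Jacobi theta functions. The modular group therefore acts on $\psi$ by a Fourier transform. Computing this transform gives the behaviour of $h_{r,k}$ at every cusp in closed form, and the circle method then needs only a crude bound. The shape of $\psi$ is that of the wall-crossing formulas of Zagier \cite{Zag} and Joyce \cite{Joy}. The use of jumping Fourier coefficients of meromorphic Jacobi forms goes back to \cite{Zw,DMZ}, and the Gaussian integrals over cones that we meet are the generalized error functions of \cite{ABMP}.

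Section \ref{secPrelim} collects the results on sheaves and theta functions that we use and defines the terms in \eqref{eq:main}. The function $\psi$ is studied in Section \ref{secFourier}, and the transformation law is derived in Section \ref{secCusps}. We complete the proof of Theorem \ref{thm:main} in Section \ref{secRad} and prove Corollary \ref{cor} in Section \ref{secAsy}.

\section{Preliminaries and Notation}\label{secPrelim}

Implied constants may depend on $r$. We let $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c>0$ and put $J:=c\tau+d$. Square roots are principal, and the multiplier $\nu$ is defined by $\eta(\gamma\tau)=\nu(\gamma)J^{1/2}\eta(\tau)$.

\subsection{Compositions}
We give $\C^r$ its standard bilinear form and set
\[\one:=(1,\dots,1),\qquad\rho:=\left(\tfrac{r-1}2,\tfrac{r-3}2,\dots,\tfrac{1-r}2\right).\]
A \emph{composition} of $r$ is a tuple $\br=(r_1,\dots,r_\ell)$ of positive integers with sum $r$. It cuts the coordinates into $\ell$ consecutive blocks, which end at $R_j:=r_1+\dots+r_j$. Let $\rho^{\br}$ be the concatenation of the vectors $\rho$ for the ranks $r_1,\dots,r_\ell$. For $b\in\C^\ell$, let $\underline b\in\C^r$ be equal to $b_j$ on the $j$th block. Partial summation gives, for $\xi\in\C^r$,
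\begin{equation}\label{eq:abel}
\underline b\cdot\xi=\sum_{j<\ell}(b_j-b_{j+1})(\xi_1+\dots+\xi_{R_j})+b_\ell\,\one\cdot\xi.
\end{equation}
For $x\in\C^{\ell-1}$, let $\widehat x$ be the vector $\underline b$ with $b_j-b_{j+1}=x_j$ and $\one\cdot\underline b=0$.

\subsection{Theta functions}
For a row vector $v=(\alpha,\beta)\in\R^2$, put
\begin{equation}\label{eq:theta}
\theta_v(\tau,z):=e\left(\tfrac{\alpha\beta}2\right)\sum_{\lambda\in\Z+\frac12}(-1)^{\lambda-\frac12}\,e\left(\tfrac\tau2(\lambda+\alpha)^2+z(\lambda+\alpha)+\lambda\beta\right).
\end{equation}
We write $\theta:=\theta_0$ and often suppress $\tau$. Translating $v$ by an integer vector multiplies $\theta_v$ by a factor of modulus one that does not depend on $(\tau,z)$. Jacobi's transformation law for $\theta$ (cf.\ \cite[Theorem 1.4]{EZ} for the characteristics) gives
\begin{equation}\label{eq:thetatrans}
\theta_v\left(\gamma\tau,\frac zJ\right)=\nu(\gamma)^3J^{\frac12}e\left(\frac{cz^2}{2J}\right)\theta_{v\gamma}(\tau,z).
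\end{equation}
For $0\leq t\leq1$ we set
\[\kappa_t(w):=\frac{e(tw)}{1-e(w)}.\]
We need two classical expansions, the second of which is due to Kronecker (see \cite{Weil}). If $\alpha\notin\Z$ has fractional part $\{\alpha\}$, then
\begin{align}
\sum_{h\in\Z}\frac{e(-\alpha h)}{w+h}&=-2\pi i\,\kappa_{\{\alpha\}}(w),\label{eq:partial}\\
\sum_{h\in\Z}\kappa_{\{\alpha\}}(w+h\tau)e(h\beta)&=-\frac{\eta(\tau)^3\,\theta_v(w)}{\theta(w)\theta_v(0)}=:E_v(w).\label{eq:kron}
\end{align}

\subsection{Sheaves on the plane and on its blow-up}\label{secSheaves}
Let $L:=e(z)$ and $L^{1/2}:=e(z/2)$. We write $[\mathfrak M]$ for the virtual Poincar\'e function of a quotient stack $\mathfrak M$, normalized so that the affine line has class $L$. For a variety, its value at $z=0$ is the Euler number. The discriminant of a sheaf of rank $r$ is $\Delta:=\frac1r\left(c_2-\frac{r-1}{2r}c_1^2\right)$, so that $N=r\Delta-\frac r8$. Let $\mathfrak M_{r,k}(N)$ be the stack of slope semistable torsion-free sheaves on $\PP^2$ with these invariants, and put
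\[P_{r,k}(N;z):=L^{\frac{r^2}2-r^2\Delta}\,[\mathfrak M_{r,k}(N)],\qquad Z_{r,k}(\tau,z):=\sum_NP_{r,k}(N;z)q^N.\]
These depend only on $k$ modulo $r$.

\begin{definition}\label{def:VW}
Summing over the compositions for which all $r_jk/r$ are integers, we set
\[\overline Z_{r,k}:=\sum_{\br}\frac{(-1)^{\ell-1}}{\ell}\prod_{j=1}^\ell Z_{r_j,r_jk/r},\qquad h_{r,k}(\tau):=2\pi i\Res_{z=0}\overline Z_{r,k}(\tau,z).\]
The coefficients $\Omega_{r,k}(N)$ of $h_{r,k}$ are the Vafa--Witten invariants of $\PP^2$.
\end{definition}

The coefficients of $\overline Z_{r,k}$ have at most a \emph{simple pole} at $z=0$. If $\gcd(r,k)=1$, this holds because $[\mathfrak M]=[M]/(L-1)$ for the moduli space $M$, which also shows that $\Omega_{r,k}(N)$ is the Euler number of $M$. In general it follows from the work of Joyce \cite{Joy}, or from the description of these coefficients by intersection cohomology due to Manschot and Mozgovoy \cite{MM}.

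\begin{lemma}\label{lem:small}
If $r\Delta<\frac34$, then $P_{r,k}(N;z)=0$ unless $\Delta=0$ and $r\mid k$. In the latter case it equals
\begin{equation}\label{eq:gn}
g_r:=\frac{L^{r^2/2}}{[\GL_r]}=\frac{L^{-r^2/2}}{(1-L^{-1})\cdots(1-L^{-r})}.
\end{equation}
\end{lemma}
\begin{proof}
A slope stable sheaf $\mathcal E$ of rank $n$ satisfies $n^2-2n^2\Delta=\chi(\mathcal E,\mathcal E)\leq1$. Hence $n\Delta\geq\frac34$ unless $\mathcal E$ is a line bundle. The quantity $r\Delta$ is additive in a Jordan--H\"older filtration, and line bundles on $\PP^2$ have no self-extensions. So the only semistable sheaves with $r\Delta<\frac34$ are the twists of $\mathcal O^{\oplus r}$.
\end{proof}

Now blow up one point of $\PP^2$. Let $\mathsf H$ be the pullback of the hyperplane class and $\mathsf E$ the exceptional curve. We define $\widetilde Z_{r,k,m}$ like $Z_{r,k}$, using the $\mathsf H$-slope semistable sheaves with $c_1=k\mathsf H+m\mathsf E$ and the exponent $r\Delta-\frac r6$. Further let
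\[F_n:=\frac{\eta(\tau)^{2n-3}}{\theta(nz)\prod_{j=1}^{n-1}\theta(jz)^2},\qquad\Theta_m:=\sum_{\substack{b\in\Z^r\\\one\cdot b=m}}q^{\frac12\left(|b|^2-\frac{m^2}r\right)}L^{\rho\cdot b}=\Theta_{-m}.\]
Our geometric input is the following pair of identities of formal series in $q$. The first is the blow-up formula of Yoshioka \cite{Yos96} (see also \cite{Got}). The second is the main result of Manschot \cite{Man}, which rests on \cite{Joy,Moz}.

\begin{theorem}\label{thm:input}
We have $\widetilde Z_{r,k,m}=\eta^{-r}\,\Theta_m\,Z_{r,k}$, and
\[\widetilde Z_{r,k,m}=\sum_{\br}\prod_{j=1}^\ell F_{r_j}\!\!\sum_{\substack{b\in\Z^\ell\\\one\cdot\underline b=k+m}}\!\!q^{\frac12\left(|\underline b|^2-\frac{(k+m)^2}r\right)}L^{-\rho\cdot\underline b}\prod_{j<\ell}\kappa_{\{R_jk/r\}}\big(w_j(b)\big),\]
where $w_j(b):=(r_j+r_{j+1})z+(b_j-b_{j+1})\tau$.
\end{theorem}

\subsection{Kloosterman sums and Bessel integrals}\label{secKloost}
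Given $k$, $\br$ and $\bk\in\Z^\ell$, we use the shifted slopes
\[\mu:=\frac kr+\frac12,\qquad\mu_j:=\frac{k_j}{r_j}+\frac12,\]
and we write $\underline\mu$ for the vector in $\R^r$ that equals $\mu_j$ on the $j$th block. Define
\begin{align*}
U_\gamma(k;\br,\bk)&:=(-1)^{k+k_1+\dots+k_\ell}\,\nu(\gamma)^{-6r}\,e\Bigg(\sum_{j=1}^\ell\frac{r_j\left(a\mu^2-2\mu\mu_j+d\mu_j^2\right)}{2c}\Bigg),\\
K_c(k,N;\br,\bk,N')&:=\sum_{\substack{d\bmod c\\\gcd(c,d)=1}}U_\gamma(k;\br,\bk)\,e\left(-\frac{aN+dN'}c\right).
\end{align*}
The summand does not depend on the choice of $\gamma$, because $\frac12r\mu^2-N\equiv\frac r4\pmod1$, and likewise for each $r_j,\mu_j,N_j$. On $\R^{\ell-1}$ we consider the forms
\[Q(x):=\frac{\widehat x\cdot\widehat x}2=\sum_{j,j'}\frac{R_{\min(j,j')}\left(r-R_{\max(j,j')}\right)}{2r}\,x_jx_{j'},\qquad\Lambda(x):=6\pi\rho\cdot\widehat x=3\pi\sum_jR_j(r-R_j)x_j.\]
For $M>0$ we put
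\begin{equation}\label{eq:I}
\calI_c(M,N):=\frac{2\pi}c\left(\frac MN\right)^{\frac54}I_{\frac52}\left(\frac{4\pi\sqrt{MN}}c\right)=\left(\frac{2\pi}c\right)^{\frac72}M^{\frac52}\sum_{n\geq0}\frac{(4\pi^2MN/c^2)^n}{n!\,\Gamma(n+\frac72)},
\end{equation}
where the series serves as the definition if $N\leq0$. For $M\leq0$ we put $\calI_c(M,N):=0$.

Finally, for $0\leq g<r$ let $t_{j,g}:=1$ if $R_jk/r\in\Z$ and $R_j\leq g$, and let $t_{j,g}:=\{R_jk/r\}$ otherwise. We define
\begin{equation}\label{eq:D}
\calD_{c,\br,\bk}[G]:=\lim_{\delta\downarrow0}\ \frac1r\sum_{g=0}^{r-1}\int_{\R^{\ell-1}}G(x)\prod_{j<\ell}\frac1{ic}\,\kappa_{t_{j,g}}\left(\frac{\mu_j-\mu_{j+1}-\delta-ix_j}c\right)dx.
\end{equation}
For $\ell=1$ this is evaluation at the single point of $\R^0$. If $\gcd(r,k)=1$, the average over $g$ may be omitted.

\begin{lemma}\label{lem:D}
Let $G$ be a $C^1$ function with
$\|G\|:=\sup_xe^{\sum_j|x_j|}\big(|G(x)|+|\nabla G(x)|\big)<\infty$.
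Then the limit in \eqref{eq:D} exists, and
\[\big|\calD_{c,\br,\bk}[G]\big|\ll\|G\|\prod_{j<\ell}\big(1+\dist(\mu_j-\mu_{j+1},c\Z)\big)^{-1}.\]
The same bound holds before passing to the limit, uniformly for $0<\delta<\frac1{2r^2}$. The sum of the product on the right over all $0\leq k_j<cr_j$ is $\ll c(\log2c)^{\ell-1}$.
\end{lemma}
\begin{proof}
The function $\kappa_t(w)+\frac1{2\pi iw}$ is bounded on $|\re w|\leq\frac12$, uniformly for $0\leq t\leq1$, and $\kappa_t(w+1)=e(t)\kappa_t(w)$. If $\mu_j-\mu_{j+1}\notin c\Z$, then its distance from $c\Z$ is at least $r^{-2}$, so the $j$th factor in \eqref{eq:D} satisfies the required bound pointwise. Otherwise this factor is a constant of modulus $\frac1{2\pi}$ times $(\delta+ix_j)^{-1}$, plus a bounded function that converges as $\delta\downarrow0$. After integrating out the bounded factors, we are left with integrals of the form $\int G(x)\prod_j(\delta+ix_j)^{-1}dx$.

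The operators $\Pi_jG:=e^{-x_j^2}G|_{x_j=0}$ commute and are bounded for our norm. Expand $G=\prod_j(\Pi_j+(1-\Pi_j))G$. A variable carrying $\Pi_j$ contributes $\int e^{-x^2}(\delta+ix)^{-1}dx$, which is bounded and tends to $\pi$. As a function of the other variables, the remaining factor vanishes on each coordinate hyperplane. It is thus $\ll\|G\|\prod_j|x_j|^{1/r}e^{-|x_j|}$, and dominated convergence applies. The last assertion follows by summing over $k_1,\dots,k_\ell$ in this order.
\end{proof}

\section{Identifying the generating functions as Fourier coefficients}\label{secFourier}

Let $\calY_k:=\{y\in\R^r:\one\cdot y=k+\frac r2\}$. It contains the point $\mu\one$. As coordinates on $\calY_k$ we use
\[A_y(n):=y_1+\dots+y_n-\tfrac n2,\qquad0<n<r,\]
and we note that $A_y(r)=k$. For $y\in\calY_k$ and an auxiliary variable $u\in\C$, define
\begin{multline}\label{eq:psitilde}
\widetilde\psi(y;u):=\frac{\eta^r}{\prod_{n=1}^r\theta(u+\rho_nz)}\sum_{\br}\prod_{j=1}^\ell F_{r_j}\sum_{b\in\Z^\ell}(-1)^{k-\one\cdot\underline b}\\
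\times e\Big(\tfrac\tau2|y-\underline b|^2+(y-\underline b)\cdot\big(u\one+z(\rho+2\rho^{\br})\big)\Big)\prod_{j<\ell}\kappa_{\{A_y(R_j)\}}\big(w_j(b)\big).
\end{multline}
For small $z\neq0$ the last product is bounded in $b$, so the series converges absolutely.

\begin{lemma}\label{lem:center}
We have $\widetilde\psi(\mu\one;u)=Z_{r,k}$. For every $\sigma_0>0$ there is a $z_0>0$ such that the $q$-series $z^{2r-1}Z_{r,k}(\tau,z)$ converges absolutely and locally uniformly to a holomorphic function on $\im\tau>\sigma_0$, $|z|<z_0$.
\end{lemma}
\begin{proof}
We group the terms of \eqref{eq:psitilde} according to $m=k-\one\cdot\underline b$ and use that $\rho^{\br}\cdot\underline b=0$. By Theorem \ref{thm:input}, the sum over $\br$ and $b$ equals
\[\sum_{m\in\Z}(-1)^mq^{\frac1{2r}(m+\frac r2)^2}e\big((m+\tfrac r2)u\big)\widetilde Z_{r,k,-m}=\eta^{-r}Z_{r,k}\prod_{n=1}^r\theta(u+\rho_nz).\]
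This is the first claim, as an identity of $q$-expansions. For $u=\frac12$ and small $z_0$, the function $z^{2r-1}\widetilde\psi(\mu\one;u)$ is holomorphic in the stated region. After multiplication by a power of $q$, it is a holomorphic function of $z$ and a fractional power of $q$, including at $q=0$. This gives the convergence.
\end{proof}

From now on $z\neq0$ is sufficiently small, locally uniformly in $\tau$. For $y\in\calY_k$ we define
\begin{equation}\label{eq:psi}
\psi_{\tau,z}(y):=\sum_{\br}\sum_{\substack{\bk\in\Z^\ell\\k_1+\dots+k_\ell=k}}e\Big(\tfrac\tau2\big(|y|^2-|\underline\mu|^2\big)+3z\rho\cdot\xi\Big)\prod_{j<\ell}\left(1_{\mu_j>\mu_{j+1}}-1_{T_j<0}\right)\prod_{j=1}^\ell Z_{r_j,k_j},
\end{equation}
where
\[\xi:=y-\underline\mu,\qquad T_j:=\xi_1+\dots+\xi_{R_j}=A_y(R_j)-k_1-\dots-k_j.\]
In a non-zero term we have $(\mu_j-\mu_{j+1})T_j\geq0$ for all $j$. Since $\one\cdot\xi=0$, equation \eqref{eq:abel} gives
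\begin{equation}\label{eq:support}
|y|^2-|\underline\mu|^2=|\xi|^2+2\sum_{j<\ell}(\mu_j-\mu_{j+1})T_j\geq|\xi|^2.
\end{equation}
So the sum \eqref{eq:psi} is locally finite, and the sum of the absolute values of its terms is bounded in $y$. Note also that $\psi(y+\one)=\psi(y)$.

\begin{lemma}\label{lem:limit}
We have $\psi(\mu\one)=Z_{r,k}$. For $0\leq g<r$, let $y\to\mu\one$ in $\calY_k$ in such a way that $A_y(n)<nk/r$ for $0<n\leq g$ and $A_y(n)>nk/r$ for $g<n<r$. Then the average over $g$ of the resulting limits of $\psi(y)$ is $\overline Z_{r,k}$.
\end{lemma}
\begin{proof}
We always have $|\underline\mu|\geq|\mu\one|$. By \eqref{eq:support}, only terms with $\underline\mu=\mu\one$ contribute near $y=\mu\one$, and they carry the factor $\prod_j(-1_{T_j<0})$. At $y=\mu\one$ this leaves the term $\ell=1$. In the $g$th limit, the factor is $(-1)^{\ell-1}$ if $r-r_\ell\leq g$ and $0$ otherwise. Its average is $(-1)^{\ell-1}r_\ell/r$, and symmetrizing over the order of the parts replaces $r_\ell/r$ by $1/\ell$.
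\end{proof}

\begin{proposition}\label{prop:equal}
We have $\widetilde\psi(y;u)=\psi(y)$ for all $y\in\calY_k$, identically in $u$.
\end{proposition}
\begin{proof}
We use induction on $r$. By Lemmas \ref{lem:center} and \ref{lem:limit}, the two functions agree at $\mu\one$, which settles $r=1$.

We claim that both functions, divided by $e(\frac\tau2|y|^2+3z\rho\cdot y)$, depend only on the integers $\lfloor A_y(n)\rfloor$. For $\psi$ this is clear. For $\widetilde\psi$, write $\kappa_{\{A\}}(w)=e(Aw)e(-\lfloor A\rfloor w)\kappa_0(w)$. The vector $2(\rho-\rho^{\br})$ is constant on blocks and drops by $r_j+r_{j+1}$ after the $j$th block. So \eqref{eq:abel} shows that
\[\sum_{j<\ell}A_y(R_j)w_j(b)-\big(\tau\underline b+2z(\rho-\rho^{\br})\big)\cdot y\]
is constant on $\calY_k$, and the claim follows from \eqref{eq:psitilde}.

It remains to compare the jumps when one coordinate $A_y(R)$ increases through an integer. At such a point write $y=(y',y'')$ with $y'\in\R^R$. In \eqref{eq:psi}, only the terms with $R_j=R$ and $T_j=0$ for some $j$ change, and their $j$th factor increases by $1$. The entries of $\xi$ then sum to zero on each side of the cut, so the jump is $\psi(y')\psi(y'')$. In \eqref{eq:psitilde}, only the compositions with some $R_j=R$ change, and their $j$th factor increases by $\kappa_0-\kappa_1=1$. The jump is therefore
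\[\widetilde\psi\left(y';u+\tfrac{r-R}2z\right)\widetilde\psi\left(y'';u-\tfrac R2z\right).\]
The two jumps agree by the induction hypothesis.
\end{proof}

Let $v=(v_1,\dots,v_r)$, where the vectors $v_n=(\alpha_n,\beta_n)\in\R^2$ have sum zero. We consider the sum of theta quotients
\begin{equation}\label{eq:Phi}
\Phi_{\tau,z}(v):=\eta^r\sum_{\br}\ \prod_{n=1}^r\frac{\theta_{v_n}\big(u+(\rho_n+2\rho_n^{\br})z\big)}{\theta(u+\rho_nz)}\prod_{j=1}^\ell F_{r_j}\prod_{j<\ell}E_{v_1+\dots+v_{R_j}}\big((r_j+r_{j+1})z\big).
\end{equation}

\begin{proposition}\label{prop:Phi}
If $\alpha_1+\dots+\alpha_n\notin\Z$ for $0<n<r$, then
\begin{equation}\label{eq:Fourier}
\Phi_{\tau,z}(v)=e\left(\tfrac{\alpha\cdot\beta}2\right)\sum_{\lambda\in(\Z+\frac12)^r/\Z\one}\psi_{\tau,z}(\lambda+\alpha)\,e(\lambda\cdot\beta).
\end{equation}
In particular, $\Phi$ does not depend on $u$. It satisfies
\begin{equation}\label{eq:Phitrans}
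\Phi_{\gamma\tau,z/J}(v)=\nu(\gamma)^{-3r}J^{\frac r2-1}e\left(-\frac{rcz^2}{2J}\right)\Phi_{\tau,z}(v\gamma).
\end{equation}
\end{proposition}
\begin{proof}
Insert the absolutely convergent series \eqref{eq:theta} and \eqref{eq:kron}, with summation variables $\lambda'\in(\Z+\frac12)^r$ and $h\in\Z^{\ell-1}$. Write $h_j=b_j-b_{j+1}$. By \eqref{eq:abel}, the term has frequency $\lambda=\lambda'+\underline b$ in $\beta$. Once a representative $\lambda$ modulo $\Z\one$ is fixed, $b$ runs over $\Z^\ell$, and the coefficient is $\widetilde\psi(\lambda+\alpha;u)$. So \eqref{eq:Fourier} follows from Proposition \ref{prop:equal}.

For \eqref{eq:Phitrans} we may replace $u$ by $u/J$ on the left and apply \eqref{eq:thetatrans}. Say that a factor has index $m$ if it acquires $e(mcz^2/J)$. The function $F_n$ has weight $-1$, multiplier $\nu^{-4n}$ and index $-(2n^3+n)/6$. Each $E$ has weight $1$, trivial multiplier and index $0$. The product over $n$ has weight $0$, trivial multiplier and index
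\[\tfrac12\left(|\rho+2\rho^{\br}|^2-|\rho|^2\right)=4|\rho^{\br}|^2=\sum_j\frac{r_j^3-r_j}3.\]
Hence every summand of \eqref{eq:Phi} has weight $\frac r2-1$, multiplier $\nu^{-3r}$ and index $-\frac r2$.
\end{proof}

\section{Behaviour at the cusps}\label{secCusps}

In this section we express $\overline Z_{r,k}$ near the cusp $a/c$ through Mordell integrals. The expansion \eqref{eq:Fourier} is a Weil--Brezin transform, and we first transfer \eqref{eq:Phitrans} back to $\psi$. By a \emph{Gaussian} we mean a multiple of $\varphi(y)=e(\frac\sigma2|y|^2+w\cdot y)$ with $\sigma\in\HH$ and $w\in\C^r$. Set
\begin{align*}
\langle\psi,\varphi\rangle&:=\sum_{k'\in\Z}(-1)^{k'}\int_{\calY_{k'}}\psi(y)\overline{\varphi(y)}\,dy_1\cdots dy_{r-1},\\
(W_\gamma\varphi)(y)&:=(ic)^{-\frac r2}\int_{\R^r}e\left(\frac{a|y|^2-2y\cdot y'+d|y'|^2}{2c}\right)\varphi(y')\,dy'.
\end{align*}

\begin{lemma}\label{lem:pairing}
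For every Gaussian $\varphi$ we have
\[\langle\psi_{\gamma\tau,z/J},W_\gamma\varphi\rangle=\nu(\gamma)^{-6r}J^{\frac r2-1}e\left(-\frac{rcz^2}{2J}\right)\langle\psi_{\tau,z},\varphi\rangle.\]
\end{lemma}
\begin{proof}
Put $\vartheta_\varphi(v):=\prod_n\theta_{v_n}(\sigma,w_n)$, extended linearly to multiples of $\varphi$. The function $\Phi\,\overline{\vartheta_\varphi}$ is $\Z^2$-periodic in each of $v_1,\dots,v_{r-1}$. It is integrable over $(\R^2/\Z^2)^{r-1}$, because $E_v\ll\dist(v,\Z^2)^{-1}$. Integrating first over $\beta$ with the help of \eqref{eq:theta} and \eqref{eq:Fourier}, and then unfolding the integral over $\alpha$, we obtain
\[\langle\psi,\varphi\rangle=\int_{(\R^2/\Z^2)^{r-1}}\Phi(v)\overline{\vartheta_\varphi(v)}\,dv.\]
With $J':=c\sigma+d$, completing the square gives
\[W_\gamma\varphi(y)=J'^{-\frac r2}\,e\left(-\frac{c\,w\cdot w}{2J'}\right)e\left(\frac{\gamma\sigma}2|y|^2+\frac{w\cdot y}{J'}\right).\]
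Thus $\vartheta_{W_\gamma\varphi}(v)=\nu(\gamma)^{3r}\vartheta_\varphi(v\gamma)$ by \eqref{eq:thetatrans}. Now use \eqref{eq:Phitrans} and substitute $v\mapsto v\gamma^{-1}$.
\end{proof}

\begin{proposition}\label{prop:trans}
With $m_r:=\frac38(r^3-r)+\frac r2$, we have
\begin{multline*}
e\left(\frac{m_rcz^2}J\right)\overline Z_{r,k}\left(\gamma\tau,\frac zJ\right)\\
=\frac{e(-\frac18)}{\sqrt{rcJ}}\sum_{\br}\sum_{0\leq k_j<cr_j}U_\gamma(k;\br,\bk)\prod_{j=1}^\ell Z_{r_j,k_j}(\tau,z)\cdot\calD_{c,\br,\bk}\left[e^{z\Lambda(x)}e\left(\frac{JQ(x)}c\right)\right].
\end{multline*}
\end{proposition}
\begin{proof}
Both sides are holomorphic in $\tau$ by Lemmas \ref{lem:D} and \ref{lem:center}, so we may assume that $J=ics_0$ with $s_0>0$. Fix $y^\circ\in\calY_k$ such that $A(n):=A_{y^\circ}(n)\notin\Z$ for $0<n<r$. We apply Lemma \ref{lem:pairing} to
\[\varphi_\eps(y):=e\left(-\frac{a|y^\circ|^2-2y^\circ\cdot y+d|y|^2}{2c}\right)e^{-\pi\eps|y|^2}\]
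and let $\eps\downarrow0$.

We begin with the left-hand side. One computes
\[W_\gamma\varphi_\eps(y)=(ic\eps)^{-\frac r2}\,e\left(\frac{a(|y|^2-|y^\circ|^2)}{2c}\right)\exp\left(-\frac{\pi|y-y^\circ|^2}{c^2\eps}\right).\]
The function $\psi$ is bounded and is continuous at $y^\circ$. Our measure on $\calY_k$ is $r^{-1/2}$ times the Euclidean one. Hence
\begin{equation}\label{eq:left}
\lim_{\eps\downarrow0}\sqrt{r\eps}\,\langle\psi_{\gamma\tau,z/J},W_\gamma\varphi_\eps\rangle=(-1)^ke\left(\tfrac r8\right)c^{\frac r2-1}\,\psi_{\gamma\tau,z/J}(y^\circ).
\end{equation}

On the right-hand side we insert \eqref{eq:psi} and integrate term by term, as \eqref{eq:support} permits. Put $s:=s_0+\eps$, $\zeta:=3z\rho-(y^\circ-\mu\one)/c$ and $\lambda_j:=\mu_j-\mu_{j+1}$. Then
\begin{equation}\label{eq:right}
\langle\psi_{\tau,z},\varphi_\eps\rangle=\sum_{\br}\sum_{\bk\in\Z^\ell}(-1)^{k_1+\dots+k_\ell}\,\overline{\varphi_\eps(\underline\mu)}\;\mathcal J\prod_{j=1}^\ell Z_{r_j,k_j},
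\end{equation}
where
\[\mathcal J:=\int_{\one\cdot\xi=0}e^{-\pi s|\xi|^2}e(\zeta\cdot\xi)\prod_{j<\ell}\left(1_{\lambda_j>0}-1_{T_j<0}\right)e^{-2\pi s\lambda_jT_j}\,d\xi_1\cdots d\xi_{r-1}.\]
Fix $0<\delta<\frac1{2r^2}$, so that $\lambda_j>0$ is equivalent to $\lambda_j>\delta$. For $T\neq0$ the residue theorem gives
\[\left(1_{\lambda_j>0}-1_{T<0}\right)e^{-2\pi s\lambda_jT}=\frac1{2\pi i}\int_{\re p=\delta}\frac{e^{-2\pi spT}}{\lambda_j-p}\,dp.\]
After multiplication by $e^{2\pi s\delta T}$ this is a Fourier inversion in $L^2$, so by Plancherel's theorem it may be inserted into $\mathcal J$. Since $\sum_jp_jT_j=\widehat p\cdot\xi$, the integral over $\xi$ is Gaussian, and we find
\begin{equation}\label{eq:J}
\mathcal J=\frac{e^{-\pi\zeta\cdot\zeta/s}}{\sqrt r\,s^{(r-1)/2}}\int_{\re p_j=\delta}e^{2\pi sQ(p)}e(-\zeta\cdot\widehat p\,)\prod_{j<\ell}\frac{dp_j}{2\pi i(\lambda_j-p_j)}.
\end{equation}

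Next we replace $k_j$ in \eqref{eq:right} by $k_j+cr_jn_j$, where $0\leq k_j<cr_j$ and $n\in\Z^\ell$. This changes $\mu_j$ to $\mu_j+cn_j$ and leaves $Z_{r_j,k_j}$ unchanged. Increasing $n_j$ by $1$ multiplies $(-1)^{k_1+\dots+k_\ell}\overline{\varphi_0(\underline\mu)}$ by
\[e\big(A(R_{j-1})-A(R_j)\big)\,(-1)^{r_j(c+1)(d+1)},\]
where $R_0=A(0)=0$. The sign is $+1$, since $c$ and $d$ are coprime. Put $h_j:=n_j-n_{j+1}$. As $A(r)=k$ is an integer, the sum over $n$ under the integral \eqref{eq:J} is
\[S_\eps(p):=\sum_{n\in\Z^\ell}\exp\Big(-\pi\eps\sum_jr_j(\mu_j+cn_j)^2\Big)\prod_{j<\ell}\frac{e(-A(R_j)h_j)}{\lambda_j-p_j+ch_j}.\]
We claim that, boundedly on the lines $\re p_j=\delta$,
\begin{equation}\label{eq:S}
\lim_{\eps\downarrow0}c\sqrt{r\eps}\,S_\eps(p)=\prod_{j<\ell}\left(-\frac{2\pi i}c\right)\kappa_{\{A(R_j)\}}\left(\frac{\lambda_j-p_j}c\right).
\end{equation}

To see this, we first sum over $n_\ell$ with $h$ fixed. By Poisson summation, $c\sqrt{r\eps}\,S_\eps(p)$ differs by an error exponentially small in $1/\eps$ from
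\[\sum_{h\in\Z^{\ell-1}}e^{-2\pi\eps Q(\lambda+ch)}\prod_{j<\ell}\frac{e(-A(R_j)h_j)}{\lambda_j-p_j+ch_j}.\]
As $A(R_j)\notin\Z$, we may sum by parts once in each $h_j$. The $j$th denominator is $\gg1+|h_j|$ uniformly in $\im p_j$, so its reciprocal has differences $\ll(1+|h_j|)^{-2}$. A mixed difference of order $m$ of the Gaussian is $\ll\eps^{m/2}e^{-\pi\eps Q(\lambda+ch)}$. The terms in which $m\geq1$ differences fall on the Gaussian therefore contribute $O\big((\sqrt\eps\log\frac1\eps)^m\big)$. In the remaining term we let $\eps\downarrow0$ by dominated convergence. The limit is a product of one-dimensional sums, and \eqref{eq:partial} yields \eqref{eq:S}.

Combining \eqref{eq:right}, \eqref{eq:J} and \eqref{eq:S}, we see that $\sqrt{r\eps}\,\langle\psi_{\tau,z},\varphi_\eps\rangle$ tends to
\begin{multline*}
\frac{e^{-\pi\zeta\cdot\zeta/s_0}}{c\sqrt r\,s_0^{(r-1)/2}}\sum_{\br}\sum_{0\leq k_j<cr_j}(-1)^{k_1+\dots+k_\ell}\,\overline{\varphi_0(\underline\mu)}\prod_{j=1}^\ell Z_{r_j,k_j}\\
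\times\int_{\re p_j=\delta}e^{2\pi s_0Q(p)}e(-\zeta\cdot\widehat p\,)\prod_{j<\ell}\left(-\frac1c\right)\kappa_{\{A(R_j)\}}\left(\frac{\lambda_j-p_j}c\right)dp_j.
\end{multline*}
We compare this with \eqref{eq:left}, let $y^\circ\to\mu\one$ in the $r$ ways described in Lemma \ref{lem:limit}, and take the average. The value $\psi(y^\circ)$ becomes $\overline Z_{r,k}$, while $\zeta\to3z\rho$ and $\{A(R_j)\}\to t_{j,g}$. We then write $p_j=\delta+ix_j$ and let $\delta\downarrow0$. By Lemma \ref{lem:D}, the averaged integral tends to $\calD_{c,\br,\bk}[e^{z\Lambda}e(JQ/c)]$. The constants are as stated, because $|\rho|^2=(r^3-r)/12$ and
\[e^{-9\pi z^2|\rho|^2/s_0}=e\left(-\frac{3(r^3-r)}8\cdot\frac{cz^2}J\right),\qquad s_0^{-\frac{r-1}2}=e\left(\tfrac{r-1}8\right)c^{\frac{r-1}2}J^{-\frac{r-1}2}.\qedhere\]
\end{proof}

\section{Convergence of the Rademacher series}\label{secRad}

Since $\overline Z_{r,k}$ has at most a simple pole, the factor $e(m_rcz^2/J)$ does not affect the residue at $z=0$. Proposition \ref{prop:trans} therefore gives
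\begin{multline}\label{eq:htrans}
h_{r,k}(\gamma\tau)=\frac{2\pi i\,e(-\frac18)}{\sqrt{rc}\,J^{3/2}}\sum_{\br}\sum_{0\leq k_j<cr_j}U_\gamma(k;\br,\bk)\\
\times\Res_{z=0}\Bigg(\prod_{j=1}^\ell Z_{r_j,k_j}(\tau,z)\cdot\calD_{c,\br,\bk}\Big[e^{z\Lambda}e(JQ/c)\Big]\Bigg).
\end{multline}

\begin{lemma}\label{lem:bound}
If $\im\tau=1$, then $h_{r,k}(\gamma\tau)\ll|J|^{-1/2}$, uniformly in $\gamma$.
\end{lemma}
\begin{proof}
The residue in \eqref{eq:htrans} involves finitely many Laurent coefficients of finitely many functions $Z_{r_j,k_j}$. They are bounded on $\im\tau=1$ by Lemma \ref{lem:center}. Since $\im(J/c)=1$, we have $\|\Lambda^me(JQ/c)\|\ll|J|/c$ for each of the finitely many powers $m$ that occur. Lemma \ref{lem:D} now gives
\[h_{r,k}(\gamma\tau)\ll c^{-\frac12}|J|^{-\frac32}\cdot c(\log2c)^{r-1}\cdot\frac{|J|}c\ll|J|^{-\frac12}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
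We integrate the $1$-periodic function $h_{r,k}(\tau')e(-N\tau')$ along Rademacher's path \cite{Rad43}. It consists of the upper arcs of the Ford circles at the fractions $a/c$ modulo $1$ with $c\leq X$, traversed clockwise, and the integral equals $\Omega_{r,k}(N)$.

The Ford circle at $a/c$ is parametrized by $\tau'=\gamma\tau$ with $\im\tau=1$, and $d\tau'=J^{-2}d\tau$. It touches the circle of a Farey neighbour with denominator $c'$ at $J=\pm c'+ic$. Since $c+c'>X$, we have $|J|\geq X/\sqrt2$ on the part of the circle that the path omits. By Lemma \ref{lem:bound}, the integral over that part is $\ll_Nc^{-1}X^{-3/2}$. These errors sum to $O_N(X^{-1/2})$. Likewise, the integral over the whole circle is $\ll_Nc^{-5/2}$. Letting $X\to\infty$, we obtain the absolutely convergent series
\begin{equation}\label{eq:Ford}
\Omega_{r,k}(N)=-\sum_{c=1}^\infty\ \sum_{\substack{d\bmod c\\\gcd(c,d)=1}}\int_{i-\infty}^{i+\infty}h_{r,k}(\gamma\tau)\,e(-N\gamma\tau)\,\frac{d\tau}{J^2}.
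\end{equation}

We insert \eqref{eq:htrans} and the $q$-expansions of the $Z_{r_j,k_j}$. These converge absolutely, and $|J|^{-7/2}\|\Lambda^me(JQ/c)\|$ is integrable along the line. So the integration over $\tau$ commutes with the sums, the residue and the bounded functional $\calD_{c,\br,\bk}$. Put $J=ics$, so that $\tau=is-\frac dc$ and $\gamma\tau=\frac ac+\frac i{c^2s}$. With $M:=-N'-Q(x)$ we then have
\begin{align*}
-\int_{i-\infty}^{i+\infty}e\left(N'\tau+\frac{JQ(x)}c-N\gamma\tau\right)\frac{d\tau}{J^{7/2}}
&=e\left(-\frac{aN+dN'}c\right)\frac{e(-\frac58)}{c^{7/2}}\int_{1-i\infty}^{1+i\infty}e^{2\pi Ms+\frac{2\pi N}{c^2s}}\,\frac{ds}{s^{7/2}}\\
&=e\left(-\frac{aN+dN'}c\right)e\left(-\tfrac38\right)\calI_c(M,N).
\end{align*}
For $M>0$, the last step follows by expanding in powers of $N$ and comparing Hankel's formula with \eqref{eq:I}. For $M\leq0$ the integral vanishes, as one sees by moving the line to the right. In particular, only the terms with $N'<0$ survive. Since $e(-\frac18)e(-\frac38)=-1$, summing over $d$ turns \eqref{eq:Ford} into \eqref{eq:main}.

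The inner sums are finite because $N_j\geq-r_j/8$ by Lemma \ref{lem:small}, and the integrands are supported on the ellipsoids $Q(x)\leq|N'|$.
\end{proof}

\section{Asymptotics}\label{secAsy}

To extract the main term of \eqref{eq:main} we have to combine the contributions of all compositions, since they are of the same size.

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:I}, the function to which $\calD_{c,\br,\bk}$ is applied in \eqref{eq:main} has norm $\ll c^{-7/2}e^{4\pi\sqrt{|N'|N}/c}$ for $|z|\leq1$. We use Lemma \ref{lem:D} and the bound $|K_c|\leq c$. They show that the terms with $c\geq2$ or $N'>-r/8$ contribute $O(e^{C\sqrt N})$ in total, for some $C<\pi\sqrt{2r}$.

In the remaining terms we have $\bk=0$ and $P_{r_j,0}=g_{r_j}$ by Lemma \ref{lem:small}. Taking $a=d=0$, so that $\nu(\gamma)=e(-\frac18)$, we find $K_1=(-1)^r$. These terms thus add up to
\begin{equation}\label{eq:mainterm}
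\frac{(-1)^{r-1}}{\sqrt r}\,2\pi i\Res_{z=0}\sum_{\br}\prod_{j=1}^\ell g_{r_j}\cdot\calD_{1,\br,0}\Big[e^{z\Lambda}\,\calI_1\big(\tfrac r8-Q,N\big)\Big].
\end{equation}
We replace $x$ by $N^{-1/4}x$ and put $s:=\sqrt{8/r}$. By the standard asymptotics of $I_{3/2}$ and $I_{5/2}$, the function in brackets, divided by $\calI_1(\frac r8,N)$, converges locally in $C^1$ to $e^{-2\pi sQ(x)}$. By the concavity of the square root, this quotient and its gradient are $O(e^{-\pi sQ(x)})$. So the convergence holds in the norm of Lemma \ref{lem:D}, uniformly for $|z|\leq1$. With $\delta$ rescaled in the same way, the $j$th kernel in \eqref{eq:D} becomes
\[\left(-\frac1{2\pi(\delta+ix_j)}+O\big(N^{-1/4}\big)\right)dx_j.\]
As in the proof of Lemma \ref{lem:D}, the integral in \eqref{eq:mainterm} is therefore $\big((-1)^{\ell-1}\pi_{\br}+o(1)\big)\calI_1(\frac r8,N)$, where
\[\pi_{\br}:=\int_{\re p_j=\delta}e^{2\pi sQ(p)}\prod_{j<\ell}\frac{dp_j}{2\pi ip_j}.\]

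By \eqref{eq:J} with $\lambda=0$ and $\zeta=0$, the number $\pi_{\br}$ is the probability that $T_1,\dots,T_{\ell-1}$ are all negative, for an isotropic Gaussian vector $\xi$ with $\one\cdot\xi=0$. Almost surely, exactly one cyclic rotation of the $\ell$ block sums of $\xi$ has all its proper partial sums negative, namely the one that starts after the largest partial sum. So the values of $\pi_{\br}$ on the $\ell$ rotations of $\br$ add up to $1$. Euler's identity $\sum_{n\geq0}g_nX^n=\prod_{j\geq0}(1+XL^{-j-1/2})$, valid for $|L|>1$, now gives
\[\sum_{\br}(-1)^{\ell-1}\pi_{\br}\prod_jg_{r_j}=\sum_{\br}\frac{(-1)^{\ell-1}}\ell\prod_jg_{r_j}=[X^r]\log\sum_{n\geq0}g_nX^n=\frac{(-1)^{r-1}}{r\left(L^{r/2}-L^{-r/2}\right)}.\]
Inserting this into \eqref{eq:mainterm}, we conclude that
\[\Omega_{r,k}(N)\sim r^{-\frac52}\,\calI_1\left(\tfrac r8,N\right)\sim\frac{e^{\pi\sqrt{2rN}}}{4(2rN)^{3/2}}.\qedhere\]
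\end{proof}

\end{document}
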